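\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\HH{\mathbb H}
\def\g{\mathfrak g}\def\fu{\mathfrak u}\def\fa{\mathfrak a}\def\fb{\mathfrak b}
\def\fc{\mathfrak c}\def\fd{\mathfrak d}\def\fn{\mathfrak n}\def\fz{\mathfrak z}
\def\ft{\mathfrak t}\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\fv{\mathfrak v}\def\fm{\mathfrak m}\def\J{\mathfrak J}
\def\cR{\mathcal R}\def\cO{\mathcal O}\def\cF{\mathcal F}\def\cB{\mathcal B}
\def\cE{\mathcal E}\def\cI{\mathcal I}\def\cM{\mathcal M}
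\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\im}{Im}
\def\alg{\mathrm{alg}}\def\cusp{\mathrm{cusp}}\def\Eis{\mathrm{Eis}}\def\id{\mathrm{id}}

\title{\bf Finite order automorphisms and real forms of affine algebras of arbitrary genus in the smooth and algebraic category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and $X$ a smooth affine complex curve, of any genus and with any number of punctures. The regular sections of a bundle of Lie algebras over $X$ with fibre $\g$ form a twisted current algebra of Krichever-Novikov type. For $X=\C^*$ these are the loop algebras underlying the affine Kac-Moody algebras. We classify the actions of an arbitrary finite group on these algebras by linear and conjugate linear automorphisms, in particular the automorphisms of finite order and the real forms. Every action comes from a homomorphism of an orbifold fundamental group into the automorphism group of the compact form of $\g$. The smooth classes are the components of the space of conjugacy classes of such homomorphisms, and we determine exactly when two homomorphisms give isomorphic algebraic actions. A smooth class contains one algebraic class if a certain cuspidal cohomology group vanishes, and a continuum otherwise.

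For $X=\C^*$ this gives back the theorem of Heintze and Gro{\ss} that the two classifications agree. We find all pairs $(X,\g)$ for which their theorem remains true, both for automorphisms of finite order and for real forms.\\

\noindent key words: Kac-Moody algebras, Krichever-Novikov algebras, automorphisms of finite order, real forms, equivariant bundles
\end{abstract}

\section{Introduction}

Up to a two-dimensional extension, an affine Kac-Moody algebra is the algebra of regular sections of a bundle of simple Lie algebras over $\C^*$. This paper classifies automorphisms of finite order and real forms when $\C^*$ is replaced by any smooth affine curve. The resulting algebras are the current algebras of Krichever and Novikov \cite{KN} and their multipoint \cite{Schl} and twisted versions. For $\C^*$ the problem has a long history (e.g.\ \cite{Lev}, \cite{B3R}, \cite{BMR}). Our starting point is the work of Heintze and Gro{\ss} \cite{HG}, who proved three things: every automorphism of finite order has a normal form with constant coefficients, the conjugacy classes of a given order are parametrized by a finite set of invariants, and the answer is the same for smooth and for algebraic loops.

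We show that the normal form exists on every curve and for every finite group of linear and conjugate linear automorphisms. The other two statements fail in general, because algebraic actions can have continuous moduli. We determine these moduli and decide exactly when they occur.

Here are the results. Let $\g$ be a complex simple Lie algebra with compact real form $\fu$, let $K=\Aut\fu$, and let $X$ be a compact Riemann surface with a nonempty finite set $S$ removed. An action of a finite group $\Gamma$ on a current algebra over $X$ induces an action on $X$ by holomorphic and antiholomorphic maps (Chapter~2). We fix this action, which may have a kernel $\Gamma_0$, and let $\Pi$ be the extension of $\Gamma$ by $\pi_1X$ that acts on the universal cover. Every element $\varrho$ of
\[
\cR:=\Hom(\Pi,K)
\]
defines an action with constant coefficients (Chapter~3). In the smooth category the actions are classified by the finite set $\J:=\pi_0(\cR)/K$ (Theorem~\ref{smooth}).

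The algebraic case is treated in Chapter~5. Each $\varrho$ determines a splitting
\[
\fu^{\Gamma_0}=\fz\oplus\fn\oplus\fd
\]
of the fixed algebra of $\Gamma_0$ into its center and two semisimple ideals. The ideal $\fd$, which we call definite, is singled out by a linear condition at the punctures. Our main result is Theorem~\ref{main}. It says that {\sl every algebraic action comes from some $\varrho\in\cR$, and $\varrho,\varrho'$ give isomorphic algebraic actions if and only if $\varrho'$ is conjugate to}
\[
e^{\ad\xi}\,n\,\varrho\ ,
\]
{\sl where $\xi$ is the period cocycle of a differential with at most simple poles in $S$ and periods in $\fz$, and $n$ is a cocycle in the group of $\fn$ that can be deformed to the trivial one.} It follows that the smooth class of $\varrho$ contains exactly one algebraic class if
\[
H^1_\cusp(\Pi,\fz\oplus\fd)=0
\]
and a continuum of them otherwise (Theorem~\ref{compare}). For $\C^*$ this group always vanishes. Thus the classification of \cite{HG} in the algebraic category is recovered, and without the theorem of Levstein \cite{Lev} that is used there.

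Chapters~6 and~7 make the invariants explicit and give the exact range in which the two classifications agree. They agree for all automorphisms of finite order if and only if $X$ has genus $0$ and either $|S|\le2$, or $|S|=3$ and $\g$ has no outer automorphisms, or $\g$ is of type $G_2$, $F_4$ or $E_8$ (Theorem~\ref{rangeaut}). They agree for all real forms over a given real structure of $X$ if and only if some puncture is not real, or $X$ has genus $0$ and $|S|\le2$, or $X$ has genus $0$, $|S|=3$ and $\g$ is not of type $D_4$ (Theorem~\ref{rangereal}). Singular curves and automorphisms of infinite order are not considered.

Apart from \cite{HG}, the closest earlier results concern principal bundles. If $\Gamma$ acts faithfully and holomorphically, then $\fz=\fd=0$, and the absence of moduli is essentially the uniformization theorem (\cite{Har}, \cite{DS}, \cite{Hei}) combined with the theory of local types (\cite{BaS}, \cite{DH}, \cite{PR}). Torsors over the punctured line are classified over general fields in \cite{CGP}. The agreement of the holomorphic and the smooth classification is, for linear actions, a case of the equivariant Oka principle \cite{HK}. For real curves there are local-global and approximation theorems over the function field (\cite{Sche}, \cite{BW}) and versions of the theorems of Narasimhan, Mehta and Seshadri (\cite{NS}, \cite{MS}) on the compact curve (\cite{BGH}, \cite{BiS}). We know of no earlier classification on the affine curve that allows a kernel $\Gamma_0$ and conjugate linear elements.

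Several ideas in the proofs are borrowed. The normal form combines \cite{NS} with a reduction to finite structure groups as in \cite{CGR} and the canonical filtration of the adjoint bundle of \cite{AB}. The distinction between $\fn$ and $\fd$ is modelled on the isotropy condition in strong approximation. Moving a bundle by regluing it at a puncture is the idea behind uniformization, and doing so with products of unipotent flows follows \cite{Gro}. Lemma~\ref{local} is a local form of \cite[Lemma 8.19]{HG}. The classical results that we use are stated in the two appendices.

\section{Isomorphisms between current algebras}

Throughout, $\g$ is a complex simple Lie algebra with Killing form $(\ ,\ )$, $\fu$ is a compact real form with conjugation $\omega$, and $|x|^2=-(x,\omega x)$. We write $\Aut\g^\R$ for the group of linear and conjugate linear automorphisms and regard $K:=\Aut\fu$ as a subgroup of $\Aut\g$. Further, $\bar X$ is a compact connected Riemann surface, $S\subset\bar X$ is finite and nonempty, $X=\bar X\setminus S$, and $\cO(X)$ is the ring of meromorphic functions with poles only in $S$. The holomorphic and antiholomorphic diffeomorphisms of $\bar X$ preserving $S$ form the group $\Aut^\pm X$, the holomorphic ones the group $\Aut X$. These groups are finite unless $X\cong\C$ or $\C^*$.

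\begin{definition}
An algebraic (holomorphic, smooth) {\sl $\g$-bundle} is a complex vector bundle $E$ of this class over $X$, with a bracket $E\otimes E\to E$ of the same class that makes each fibre a Lie algebra isomorphic to $\g$. If $E$ is algebraic, its regular sections form the (twisted) {\sl current algebra} $L_\alg(E)$.
\end{definition}

The brackets on a vector space that are isomorphic to $\g$ form a homogeneous manifold. Therefore holomorphic and smooth $\g$-bundles are locally trivial as bundles of Lie algebras.

\begin{proposition}\label{standard}
Every linear (conjugate linear) isomorphism $\varphi:L_\alg(E)\to L_\alg(E')$ is induced by a fibrewise linear (conjugate linear) bundle map that covers a holomorphic (antiholomorphic) element of $\Aut^\pm X$.
\end{proposition}

\begin{proof}
Since $E\otimes E\to E$ is onto and $X$ is affine, $L:=L_\alg(E)$ is perfect. Let $\chi$ be a linear endomorphism of $L$ commuting with $\ad L$. Then $\chi(f[u,v])=[\chi u,fv]=f\chi[u,v]$ for $f\in\cO(X)$. So $\chi$ is a bundle endomorphism, and by Schur's lemma it is multiplication by a function. Conjugation by $\varphi$ therefore gives a linear (conjugate linear) ring automorphism $\alpha$ of $\cO(X)$ with $\varphi(fu)=\alpha(f)\varphi(u)$. We have $\alpha(f)=f\circ\lambda^{-1}$ (resp.\ $\bar f\circ\lambda^{-1}$) for some $\lambda\in\Aut^\pm X$. Hence $\varphi$ maps the sections vanishing at $x$ onto those vanishing at $\lambda(x)$ and induces isomorphisms $E_x\to E'_{\lambda(x)}$.
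\end{proof}

The same proof applies to algebras of smooth sections, with $\lambda$ a diffeomorphism.

\begin{remark}
As $L_\alg(E)$ is perfect and centerless, it has the same linear and conjugate linear automorphisms as its universal central extension, the {\sl affine algebra} of $E$. All our results therefore hold for affine algebras as well. For $X=\C^*$ the further extension by the derivation $d$ changes nothing for automorphisms of finite order, see \cite[Corollary 8.10]{HG}.
\end{remark}

From now on we fix a finite group $\Gamma$ and a homomorphism $\Gamma\to\Aut^\pm X$ with kernel $\Gamma_0$. We put $\epsilon(\gamma)=1$ if $\gamma$ acts holomorphically and $\epsilon(\gamma)=-1$ otherwise.

\begin{definition}
An algebraic (holomorphic, smooth) {\sl $\Gamma$-bundle} is a $\g$-bundle with an action of $\Gamma$ that covers the action on $X$ and preserves the bracket and the class of local sections. The element $\gamma$ is fibrewise linear if $\epsilon(\gamma)=1$ and conjugate linear otherwise. Isomorphisms of $\Gamma$-bundles are equivariant, linear, and cover the identity of $X$.
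\end{definition}

As in \cite{HG}, two actions on possibly different algebras are called {\sl quasiconjugate} if a linear isomorphism intertwines them. For actions on the same algebra this is just conjugacy. By Proposition~\ref{standard}, the quasiconjugacy classes of actions that induce the given action on $X$ are the isomorphism classes of $\Gamma$-bundles modulo the centralizer of $\Gamma$ in $\Aut X$. So our task is to classify $\Gamma$-bundles.

\section{Actions with constant coefficients}

Let $\tilde X$ be the universal cover of $X$. Let $\Pi$ be the group of pairs consisting of an element of $\Gamma$ and a lift of its action to $\tilde X$. There is an exact sequence
\[
1\to\pi_1X\to\Pi\to\Gamma\to1 ,
\]
so $\Pi$ is finitely generated and virtually free. The kernel of its action on $\tilde X$ is identified with $\Gamma_0$.

Let $\tilde\cR$ be the space of homomorphisms $\varrho:\Pi\to\Aut\g^\R$ such that $\varrho(\gamma)$ is linear exactly when $\epsilon(\gamma)=1$. Let $\cR$ be the subspace of those preserving $\fu$. Restriction to $\fu$ identifies $\cR$ with $\Hom(\Pi,K)$. This is a compact real algebraic set, so
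\[
\J:=\pi_0(\cR)/K
\]
is finite.

Each $\varrho\in\tilde\cR$ defines a flat, hence holomorphic, $\Gamma$-bundle $E_\varrho$. The group $\Pi$ acts on maps $u:\tilde X\to\g$ by $(\gamma u)(x)=\varrho(\gamma)u(\gamma^{-1}x)$, and the sections of $E_\varrho$ are the maps fixed by $\pi_1X$. An isomorphism $E_\varrho\to E_{\varrho'}$ is a map $f:\tilde X\to\Aut\g$ with
\begin{equation}\label{iso}
f(\gamma x)=\varrho'(\gamma)f(x)\varrho(\gamma)^{-1}\qquad(\gamma\in\Pi).
\end{equation}

Next we describe the punctures. Choose disjoint coordinate discs $\{|z|<1\}$ around the points of $S$ in which every element of $\Gamma$ has the form $z\mapsto\zeta z$ or $z\mapsto\zeta\bar z$, $|\zeta|=1$. The upper half plane $\HH$ covers the punctured disc at $s$ by $z=e^{iw}$. Let $\Gamma_s$ be the stabilizer of $s$, and $\Pi_s$ the group of pairs consisting of an element of $\Gamma_s$ and a lift to $\HH$. An element $\gamma\in\Pi_s$ acts by
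\[
w\mapsto w+\ell(\gamma)\quad\text{or}\quad w\mapsto-\bar w+\ell(\gamma),\qquad\ell(\gamma)\in\R,
\]
according to the sign $\epsilon(\gamma)$. The deck transformation $\tau_s:w\mapsto w+2\pi$ generates a normal subgroup of finite index. We fix a lift $j_s:\HH\to\tilde X$. It is equivariant for a unique homomorphism $\Pi_s\to\Pi$ over $\Gamma$, by which we restrict homomorphisms and cocycles to $\Pi_s$.

A section or an isomorphism is {\sl moderate} if for some $m$ its norm at $j_s(w)$ is $O(e^{m\im w})$ as $\im w\to\infty$, for all $s$. Let $\varrho\in\cR$, and let $v_j$ be an orthonormal eigenbasis of $\varrho(\tau_s)$ with eigenvalues $e^{2\pi i\lambda_j}$, $0\le\lambda_j<1$. The frames $e^{i\lambda_jw}v_j$ extend $E_\varrho$ to a vector bundle on $\bar X$, as in \cite{MS}. Near $S$ its holomorphic sections are the bounded ones and its meromorphic sections the moderate ones. In this way $E_\varrho$ is an {\sl algebraic} $\Gamma$-bundle. For $\varrho,\varrho'\in\cR$ the algebraic isomorphisms are the moderate holomorphic solutions of (\ref{iso}).

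\medskip
{\bf Example}: Let $X=\C^*$, covered by $t\mapsto e^{it}$, and let $\sigma$ be the value of $\varrho$ on the translation by $2\pi$. If $\sigma$ has finite order, $L_\alg(E_\varrho)$ is the algebra $L_\alg(\g,\sigma)$ of \cite{HG}. The linear elements of $\Gamma$ act in the normal form $u(t)\mapsto\varphi_0u(\pm t+t_0)$ of that paper.

\medskip
Let $A\subset\Int\g$ be a closed connected subgroup normalized by $\varrho(\Pi)$. Then $Z^1(\Pi,A)$ is the space of maps $c:\Pi\to A$ for which $c\varrho$ is a homomorphism, and $Z^1(\Pi,A)_0$ is the path component of $c=1$. The group $A$ acts on it by conjugating $c\varrho$, with quotient $H^1(\Pi,A)_0$. For an invariant real subspace $\fa\subset\g$ the spaces $Z^1(\Pi,\fa)$ and $H^1(\Pi,\fa)$ have their usual meaning, and
\[
H^1_\cusp(\Pi,\fa):=\ker\Big(H^1(\Pi,\fa)\to\bigoplus_{s\in S}H^1(\Pi_s,\fa)\Big).
\]
We often use that restriction to a normal subgroup of finite index maps $H^1(\,\cdot\,,\fa)$ isomorphically onto the invariant classes.

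\begin{lemma}\label{cusp}
Let $\varrho\in\cR$ and let $\fa\subset\fu$ be invariant under $\Pi_s$. Then $h\mapsto[\gamma\mapsto i\ell(\gamma)h]$ is an isomorphism $(i\fa)^{\Pi_s}\to H^1(\Pi_s,\fa)$.
\end{lemma}

\begin{proof}
Since $\varrho(\tau_s)$ is orthogonal, $H^1(\langle\tau_s\rangle,\fa)=\fa^{\tau_s}$. Since $\gamma\tau_s\gamma^{-1}=\tau_s^{\epsilon(\gamma)}$, the invariant classes are the $x\in\fa$ with $\varrho(\gamma)x=\epsilon(\gamma)x$ for all $\gamma\in\Pi_s$. These are the elements $2\pi ih$ with $h\in(i\fa)^{\Pi_s}$, and $2\pi ih$ is the value of the cocycle $i\ell h$ at $\tau_s$.
\end{proof}

\begin{definition}
For $\varrho\in\cR$ let $\fc:=\fu^{\Gamma_0}$ and let $\fz$ be its center. A minimal $\Pi$-invariant ideal $\fa$ of $[\fc,\fc]$ is {\sl definite} if $(i\fa)^{\Pi_s}=0$ for all $s\in S$. Let $\fd$ be the sum of the definite minimal invariant ideals and $\fn$ the sum of the others. Thus
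\[
\fc=\fz\oplus\fn\oplus\fd .
\]
The corresponding compact connected subgroups of $K$ are $C,Z,N,D$.
\end{definition}

The product map $Z\times N\times D\to C$ is a finite covering. By Lemma~\ref{cusp}, $H^1_\cusp(\Pi,\fd)=H^1(\Pi,\fd)$.

\begin{lemma}\label{constant}
\begin{enumerate}
\item[(i)] If some $\Gamma_s$ acts holomorphically, then $\fd=0$.
\item[(ii)] If $c\in Z^1(\Pi,C)_0$, then $c=1$ on $\Gamma_0$, and $c\varrho$ has the same $\fz,\fn,\fd$ as $\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\Pi_s$ then acts linearly on $\fc_\C$ through the cyclic group $\Pi_s/\Gamma_0$. By (A2) it has a nonzero fixed vector in every nonzero invariant semisimple ideal.

(ii) Let $c_t$ be a path from $1$ to $c$. The restrictions of the $c_t$ to $\Gamma_0$ are homomorphisms of a finite group, so they are all trivial. Hence $\fc$ does not change. Its invariant ideals do not change either, because $C$ preserves every ideal. Let $\fa\subset[\fc,\fc]$ be one of them, and suppose that $(i\fa)^{\Pi_s}=0$ for one value of $t$. For this action $H^1(\Pi_s,\fa)=0$. By Lemma~\ref{weil} the compact orbit of $1$ in $Z^1(\Pi_s,\Int\fa)$ is open. So the actions of $\Pi_s$ on $\fa$ are conjugate for all $t$, and $(i\fa)^{\Pi_s}=0$ for all $t$.
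\end{proof}

\section{The smooth case}

The group $\Pi$ acts on a tree $\mathcal T$ with finite vertex stabilizers \cite{KPS}. It also preserves a complete metric of curvature $0$ or $-1$ on $\tilde X$, so its finite subgroups have fixed points there. Hence there is an equivariant map $\mathcal T\to\tilde X$ sending edges to geodesic segments. We fix such a map, a vertex $v_0$, and its image $x_0$.

\begin{lemma}\label{stein}
Let $\varrho\in\tilde\cR$ and let $A\subset\Int\g$ be a closed connected complex subgroup normalized by $\varrho(\Pi)$. For all $c\in Z^1(\Pi,A)$ near $1$ there is a holomorphic isomorphism $f:E_\varrho\to E_{c\varrho}$ with values in $A$. On a given compact subset of $\tilde X$, $f$ can be taken arbitrarily close to the identity if $c$ is close enough to $1$.
\end{lemma}

\begin{proof}
Let $\fa$ be the Lie algebra of $A$. For $\xi\in Z^1(\Pi,\fa)$ there is a holomorphic $F:\tilde X\to\fa$ with
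\begin{equation}\label{prim}
F(\gamma x)=\xi(\gamma)+\varrho(\gamma)F(x)\qquad(\gamma\in\Pi).
\end{equation}
Indeed, the solutions for $\gamma\in\pi_1X$ are the sections of a holomorphic affine bundle. They exist because $X$ is Stein, and one averages over $\Gamma$. Choose $F$ to depend $\R$-linearly on $\xi$.

Let $f:\tilde X\to A$ solve $f^{-1}df=\ad dF$ with $f(x_0)=e^{\ad F(x_0)}$. The maps $f\circ\gamma$ and $\varrho(\gamma)f\varrho(\gamma)^{-1}$ have the same logarithmic derivative. Thus $f\circ\gamma=c_\xi(\gamma)\varrho(\gamma)f\varrho(\gamma)^{-1}$ for a cocycle $c_\xi$. The derivative of $\xi\mapsto c_\xi$ at $0$ is the identity, so Lemma~\ref{weil} applies.
\end{proof}

By a {\sl connection} on a smooth $\Gamma$-bundle $E$ we mean a $\Gamma$-invariant linear connection for which the bracket is parallel. Connections form an affine space. Pull $E$ back to $\tilde X$ and identify the fibre at $x_0$ with $\g$. Let $P_\gamma$ be the parallel transport of a connection $\nabla$ along the image of the segment $[v_0,\gamma v_0]$, and put
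\[
\varrho_\nabla(\gamma):=P_\gamma^{-1}\circ\gamma .
\]

\begin{lemma}\label{tree}
We have $\varrho_\nabla\in\tilde\cR$, and $\varrho_\nabla$ varies smoothly along lines of connections. If $\nabla$ is flat, its parallel sections give an isomorphism $E\cong E_{\varrho_\nabla}$.
\end{lemma}

\begin{proof}
Transport along the image of an edge path in $\mathcal T$ depends only on the end points. Hence $P_{\gamma\gamma'}=\gamma P_{\gamma'}\gamma^{-1}P_\gamma$, which says that $\varrho_\nabla$ is a homomorphism. Parallel transport depends smoothly on parameters. If $\nabla$ is flat, $\varrho_\nabla$ is the action of $\Pi$ on the parallel sections over $\tilde X$.
\end{proof}

\begin{lemma}\label{polar}
Let $\varrho,\varrho'\in\cR$ and let $f:E_\varrho\to E_{\varrho'}$ be a smooth isomorphism. After conjugating $\varrho'$ by an element of $K$ and multiplying $f$ by this element, we have
\[
\varrho'=e^{\ad\xi}\,n\,\delta\,\varrho,\qquad
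f=e^{\ad(\phi+h_\fz)}\cdot k_Ne^{\ad h_\fn}\cdot k_De^{\ad h_\fd}.
\]
Here $\xi\in Z^1(\Pi,\fz)$, $n\in Z^1(\Pi,N)_0$ and $\delta\in Z^1(\Pi,D)_0$. The maps $h_\fz,h_\fn,h_\fd$ into $i\fz,i\fn,i\fd$ are $\varrho$-equivariant, and $\phi:\tilde X\to\fz$ satisfies (\ref{prim}). The maps $k_N$ and $k_D$ into $N$ and $D$ equal $1$ at $x_0$ and are isomorphisms from $E_\varrho$ to $E_{n\varrho}$ and $E_{\delta\varrho}$.
\end{lemma}

\begin{proof}
Write $f=ke^{\ad h}$ with $k(x)\in K$ and $h(x)\in i\fu$. By the uniqueness in (A1), $k$ satisfies (\ref{iso}) and $h\circ\gamma=\varrho(\gamma)h$. We may assume $k(x_0)=1$. Taking $\gamma\in\Gamma_0$, we see that $\varrho'=\varrho$ on $\Gamma_0$, that $k$ has values in $C$, and that $h$ has values in $i\fc$. Decompose $h=h_\fz+h_\fn+h_\fd$.

Lift $k$ to a map $\tilde k=(\phi,k_N,k_D)$ into the covering group $\fz\times N\times D$, with $\tilde k(x_0)$ the identity. The group $\Pi$ acts on this covering group. The product $\tilde k(\gamma x)\cdot\gamma(\tilde k(x))^{-1}$ projects to the constant $\varrho'(\gamma)\varrho(\gamma)^{-1}$. So it is itself constant, and defines a cocycle $(\xi,n,\delta)$.

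Finally, the connections $d+t\,k_N^{-1}dk_N$ on $E_\varrho$ have parallel transports in $N$. For $t=1$ the parallel sections are the maps $k_N^{-1}v$ with $v\in\g$, on which $\Pi$ acts by $n\varrho$. Lemma~\ref{tree} thus gives a path from $1$ to $n$ in $Z^1(\Pi,N)$. The same applies to $\delta$.
\end{proof}

\begin{theorem}\label{smooth}
The map $\varrho\mapsto E_\varrho$ induces a bijection from $\J$ to the set of isomorphism classes of smooth $\Gamma$-bundles. The same holds for holomorphic $\Gamma$-bundles.
\end{theorem}

\begin{proof}
By Lemma~\ref{stein} with $A=\Int\g$, the holomorphic class of $E_\varrho$ is constant along paths in $\tilde\cR$. So the map is well defined. It is injective by Lemma~\ref{polar}.

Let $E$ be a smooth $\Gamma$-bundle. The compact real forms of its fibres form a bundle of symmetric spaces of noncompact type. This bundle has a section, and the center of mass of its $\Gamma$-translates is an invariant section. Choose a connection $\nabla^0$ preserving this field of compact forms, and identify the compact form at $x_0$ with $\fu$. Then $\varrho_{\nabla^0}\in\cR$.

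If $E$ is not yet holomorphic, give it the holomorphic structure defined by the $(0,1)$-part of $\nabla^0$. Holomorphic connections for which the bracket is parallel exist locally, hence globally since $X$ is Stein. Averaging gives an invariant one, $\nabla^1$, which is flat because $\dim X=1$. Thus $E\cong E_{\varrho_{\nabla^1}}$. By Lemma~\ref{tree} the segment from $\nabla^1$ to $\nabla^0$ gives a path in $\tilde\cR$, so $E\cong E_{\varrho_{\nabla^0}}$.
\end{proof}

\section{The algebraic case}

\subsection{Existence of the normal form}

Let $E$ be an algebraic $\Gamma$-bundle. The group $\Gamma/\Gamma_0$ acts faithfully on the function field $\C(X)$, the antiholomorphic elements by $f\mapsto\bar f\circ\gamma^{-1}$. Let $\Bbbk$ be the fixed field. In this subsection a {\sl cover} is a finite connected branched covering $p:\bar Y\to\bar X$ such that $\C(\bar Y)$ is Galois over $\Bbbk$. Put $Y=p^{-1}X$. The pairs consisting of an element of $\Gamma$ and a lift to $\bar Y$ form a finite group $\Delta$, which maps onto $\Gamma$ and acts on $p^*E$. By passing to a larger cover we can extract roots of finitely many rational functions. In particular we can make the pull back of a given rational divisor integral.

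A {\sl completion} of $E$ consists of a cover, a vector bundle $\bar E$ on $\bar Y$ with a bracket and a compatible action of $\Delta$, and an equivariant algebraic isomorphism $\bar E|_Y\cong p^*E$ of bundles of Lie algebras. We require all fibres of $\bar E$ to be semisimple. The Killing form then makes $\bar E$ self-dual, so $\deg\bar E=0$. Completions pull back to larger covers.

\begin{lemma}\label{completion}
$E$ has a completion.
\end{lemma}

\begin{proof}
Let $\cE$ be the Lie algebra of rational sections of $E$. By Galois descent, $\cE^\Gamma$ is a $\Bbbk$-form of the reductive algebra $\cE^{\Gamma_0}$. Let $\ft$ be a Cartan subalgebra of $\cE^\Gamma$. Over an algebraic closure of $\C(X)$, the algebra $\cE$ becomes the scalar extension of $\g$. The action of $\Gamma_0$ becomes conjugate to one defined over $\C$, since the conjugacy classes of homomorphisms of a finite group are open. By the conjugacy of Cartan subalgebras we may further assume that $\ft$ and a Cartan subalgebra $\ft_0$ of $\g^{\Gamma_0}$ have the same span. These identifications are defined over the function field of some cover, where they give a rational trivialization of $p^*E$.

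In this trivialization, $\gamma\in\Delta$ maps the fibre at $y$ to the fibre at $\gamma y$ by an element of $\Aut\g^\R$ that normalizes $\ft_0$ and the image of $\Gamma_0$. The identity component of this normalizer is the torus $T=e^{\ad\ft_0}$. So the element has the form $m_\gamma t_\gamma(y)$, with $m_\gamma$ constant and $t_\gamma$ a rational map into $T$. For the trivial connection $d$ this gives $\gamma^{-1}\circ d\circ\gamma=d+t_\gamma^{-1}dt_\gamma$. The average
\[
\nabla=d+\frac1{|\Delta|}\,t^{-1}dt,\qquad t=\prod_{\gamma\in\Delta}t_\gamma,
\]
is invariant. On a larger cover $t$ has a rational $|\Delta|$-th root $t_1$ with values in $T$. There the parallel sections of $\nabla$ are the rational sections $t_1^{-1}v$, $v\in\g$. They form an invariant Lie algebra isomorphic to $\g$. Use a basis of this algebra as a frame near the points above $S$.
\end{proof}

\begin{lemma}\label{split}
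Let $\bar E$ be a completion with a finite decreasing filtration by $\Delta$-invariant subbundles $\cF^a$, indexed by $\Z$ or $\Q$, with graded pieces $\gr^a=\cF^a/\cF^{>a}$. Suppose that
\begin{equation}\label{filt}
[\cF^a,\cF^b]\subset\cF^{a+b},\qquad(\cF^a)^\perp=\cF^{>-a}.
\end{equation}
Then $\gr\bar E=\bigoplus\gr^a$ is again a completion of $E$.
\end{lemma}

\begin{proof}
For $x\in\cF^a$ and $y\in\cF^{-a}$, the trace of $\ad x\ad y$ can be computed on $\gr\bar E$. By (\ref{filt}) the Killing form of $\gr\bar E$ is therefore nondegenerate. So the derivation that multiplies $\gr^a$ by $a$ equals $\ad\bar h$ for a unique section $\bar h$ of $\gr^0$, which is regular and invariant. Over the affine curve $Y$ we can lift $\bar h$ to a regular section $h$ of $\cF^0$, and by averaging to an invariant one. Then $\ad h$ acts on $\gr^a$ by $a$, so $\prod_a(\ad h-a)=0$. Its eigenbundles form an invariant grading of the Lie algebra bundle $\bar E|_Y$ that splits the filtration. Hence $\bar E|_Y\cong\gr\bar E|_Y$.
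\end{proof}

\begin{lemma}\label{poly}
$E$ has a completion that is polystable as a vector bundle.
\end{lemma}

\begin{proof}
Take any completion $\bar E$. Let $\cF^a$ be the term of its Harder-Narasimhan filtration that collects the slopes $\ge a$. This filtration is canonical, hence $\Delta$-invariant. By (B1) all slopes of $\cF^a\otimes\cF^b$ are $\ge a+b$, so the bracket maps this bundle to zero in $\bar E/\cF^{a+b}$. The second condition in (\ref{filt}) follows from self-duality. Thus $\gr\bar E$ is a completion.

The rational divisor $P=p^*S/\deg p^*S$ is invariant, has degree $1$, and does not meet $Y$. Pull everything back to a cover on which the finitely many divisors $aP$ are integral. Then
\[
\bigoplus_a\gr^a\otimes\,\cO(-aP)
\]
inherits the bracket, the action, and a nondegenerate Killing form, and it agrees with $\gr\bar E$ over $X$. So it is a completion. By (B1) its summands are semistable of degree $0$. We may therefore assume that $\bar E$ is semistable.

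Now consider the groups $M_y$ of (B3). The graph of the bracket is a tensor subbundle, so $M_y\subset\Aut\bar E_y$, and the isomorphisms in (B3)(b) preserve brackets. Let $\fv_y\subset\bar E_y$ be the Lie algebra of the unipotent radical of $M_y$, and $\cF^k_y$ the filtration attached to it in (A5). It is $M_y$-invariant. Fix one point $y$. By (B3)(a), $\cF^k_y$ is the fibre of a subbundle $\cF^k$ of degree $0$. By (B3)(b) the fibre of $\cF^k$ at any point $y'$ is $\cF^k_{y'}$. Since $\Delta$ permutes the tensor subbundles, $\gamma M_y\gamma^{-1}=M_{\gamma y}$, and so $\cF^k$ is $\Delta$-invariant. By Lemma~\ref{split}, $\gr\bar E$ is a completion. The unipotent radical of $M_y$ acts trivially on $\gr\bar E_y$, which is thus a semisimple $M_y$-module. By (B3)(a), $\gr\bar E$ is polystable.
\end{proof}

\begin{theorem}\label{exist}
Every algebraic $\Gamma$-bundle is isomorphic to $E_\varrho$ for some $\varrho\in\cR$.
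\end{theorem}

\begin{proof}
Let $\bar E$ be a polystable completion. By (B2) it has a unique flat unitary holomorphic connection $\nabla$, and the bracket is parallel. By uniqueness $\nabla$ is $\Delta$-invariant. Averaging gives an invariant parallel Hermitian metric.

Locally over $X$, $\nabla$ differs from the pull back of a holomorphic connection by a holomorphic $1$-form invariant under the deck group. Such a form is the pull back of a holomorphic form, also at branch points. Hence $\nabla$ and the metric descend to $E$. This gives a holomorphic isomorphism $E\cong E_\varrho$, where $\varrho(\Pi)$ preserves a norm on $\g$. By (A1) we may assume $\varrho\in\cR$. The metric extends smoothly to $\bar E$. So a holomorphic section of $E$ is regular if and only if it is moderate, and the isomorphism is algebraic.
\end{proof}

\subsection{Deformations in the direction of $\fn$}

We fix $\varrho\in\cR$.

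\begin{lemma}\label{local}
Let $s\in S$. If $n\in Z^1(\Pi,N)$ is close enough to $1$, there are $k\in N$ and $h\in(i\fn)^{\Pi_s}$, arbitrarily close to $1$ and $0$, such that $f_s(w)=k\,e^{iw\ad h}$ is a $\Gamma_s$-equivariant moderate isomorphism $E_\varrho\to E_{n\varrho}$ over the punctured disc at $s$.
\end{lemma}

\begin{proof}
The maps $\gamma\mapsto k\,e^{i\ell(\gamma)\ad h}\varrho(\gamma)k^{-1}$ are homomorphisms on $\Pi_s$. By Lemma~\ref{cusp}, the derivative of this family at $(k,h)=(1,0)$ is onto $Z^1(\Pi_s,\fn)$. By Lemma~\ref{weil} the restriction of $n\varrho$ belongs to the family, with $(k,h)$ near $(1,0)$. Equation (\ref{iso}) for $f_s$ follows because $\varrho(\gamma)(iwh)$ is $iwh$ if $\epsilon(\gamma)=1$ and $-i\bar wh$ otherwise. Since $ih\in\fu$, we have $\|f_s(w)\|\le e^{\|\ad h\|\im w}$.
\end{proof}

Let $V\subset E_\varrho$ be the flat subbundle with fibre $\fn_\C$, and $\bar V$ its extension to $\bar X$ by bounded sections. Let $\cM_s$ be the space of germs of meromorphic sections of $\bar V$ at $s$. Taking principal parts gives an equivariant map
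\[
\partial:\bigoplus_{s\in S}\cM_s\to H^1(\bar X,\bar V).
\]
We call a germ {\sl nilpotent} if all its values are nilpotent in $\g$. The next lemma is the place where the definition of $\fn$ is used.

\begin{lemma}\label{nil}
The real vector space $H^1(\bar X,\bar V)^\Gamma$ is spanned by the images of nilpotent $\Gamma$-invariant elements of $\bigoplus\cM_s$.
\end{lemma}

\begin{proof}
Let $\fb_s$ be the ideal of $\fn_\C$ generated by $(i\fn)^{\Pi_s}$. By the definition of $\fn$, the ideals $\varrho(\gamma)\fb_s$ with $\gamma\in\Pi$, $s\in S$ span $\fn_\C$. Let $\cB_s\subset\cM_s$ consist of the germs whose pull back by $j_s$ has values in $\fb_s$. These spaces do not depend on the choice of $j_s$ and are permuted by $\Gamma$. Each is a semisimple Lie algebra over the field $\mathcal K_s$ of meromorphic germs at $s$.

We first show that $\partial(\bigoplus\cB_s)=H^1(\bar X,\bar V)$. By Serre duality, a functional vanishing on the left side is a holomorphic $1$-form $\alpha$ with values in $\bar V^*$ such that $\mathrm{Res}_s\langle\alpha,b\rangle=0$ for all $s$ and all $b\in\cB_s$. As $\cB_s$ is a vector space over $\mathcal K_s$, this forces $\langle\alpha,b\rangle=0$. Lift $\alpha$ to a form on $\tilde X$ with values in $\fn_\C^*$. It annihilates $\varrho(\gamma)\fb_s$ on an open subset of $\gamma j_s(\HH)$, hence everywhere by the identity theorem. So $\alpha=0$.

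By averaging, $\partial$ maps $(\bigoplus\cB_s)^\Gamma$ onto $H^1(\bar X,\bar V)^\Gamma$. It remains to show that $\cB:=\cB_s^{\Gamma_s}$ is spanned by nilpotent germs. The group $\Gamma_0$ acts trivially on $\cB_s$, and $\Gamma_s/\Gamma_0$ acts faithfully on $\mathcal K_s$. So $\cB$ is a form of $\cB_s$ over the fixed field, and in particular it is semisimple.

Each $h\in(i\fn)^{\Pi_s}$ is a constant element of $\cB$, and $\ad h$ is diagonalizable with real eigenvalues. Let $\cB^\mu$ be its eigenspaces. Then
\[
\cI_h:=\sum_{\mu\ne0}\big(\cB^\mu+[\cB^\mu,\cB^{-\mu}]\big)
\]
is an ideal. It contains $h$, because $h$ is central in the semisimple quotient. If $\mu\ne0$, elements $u\in\cB^\mu$ and $v\in\cB^{-\mu}$ are nilpotent, and so is $e^{t\ad u}v$ for all $t\in\R$. The latter is a polynomial in $t$ with linear coefficient $[u,v]$. Hence $\cI_h$ is spanned over $\R$ by nilpotent germs.

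Let $\cI=\sum_h\cI_h$. Its span over $\mathcal K_s$ is an ideal of $\cB_s$ that contains every $h$. So an element of $\cB$ centralizing $\cI$ has values centralizing $\fb_s$, and it vanishes. Since $\cB$ is semisimple, $\cI=\cB$.
\end{proof}

\begin{proposition}\label{deform}
If $n\in Z^1(\Pi,N)_0$, then $E_{n\varrho}$ and $E_\varrho$ are algebraically isomorphic.
\end{proposition}

\begin{proof}
By Lemma~\ref{constant}, $N$ does not change along a path from $\varrho$ to $n\varrho$. So it suffices to treat $n$ close to $1$.

Choose nilpotent invariant elements $\nu_1,\dots,\nu_m$ of $\bigoplus\cM_s$ whose images span $H^1(\bar X,\bar V)^\Gamma$. Choose $r<1/2$ such that they are holomorphic on $0<|z|\le2r$. Let $X_1\subset\bar X$ be the complement of the discs $|z|\le r$, let $X_2$ be the union of the discs $|z|<2r$, and put $X_{12}=X_1\cap X_2$. Let $B_1,B_2,B_{12}$ be the real Banach spaces of bounded invariant holomorphic sections of $\bar V$ over these sets. We claim that
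\begin{equation}\label{linear}
B_1\oplus B_2\oplus\R^m\to B_{12},\qquad(a,b,t)\mapsto a+b+\sum t_j\nu_j
\end{equation}
is onto. An element $u\in B_{12}$ defines an invariant \v Cech class in $H^1(\bar X,\bar V)$. So for suitable $t$ we have $u-\sum t_j\nu_j=a+b$, with $a$ holomorphic on $X_1$ and $b$ holomorphic on $X_2$. This equation shows that $a$ is bounded near $|z|=r$ and $b$ near $|z|=2r$. Averaging makes them invariant, which proves the claim.

Near $0$ the Campbell-Hausdorff series defines a smooth map $\Phi$ into $B_{12}$ with
\[
e^{\ad\Phi(a,b,t)}=e^{\ad a}\,e^{\ad b}\,e^{t_1\ad\nu_1}\cdots e^{t_m\ad\nu_m}.
\]
Its derivative at $0$ is (\ref{linear}), which is onto and has finite dimensional kernel. By the implicit function theorem, the image of $\Phi$ contains a neighborhood of $0$.

Let $f_1:E_\varrho\to E_{n\varrho}$ be the holomorphic isomorphism of Lemma~\ref{stein} for $A=N_\C$. Let $f_2$ be the isomorphism over $X_2\setminus S$ obtained from Lemma~\ref{local} at one point of each orbit in $S$ and extended equivariantly. If $n$ is close to $1$, then $f_1^{-1}f_2$ is uniformly close to the identity on $X_{12}$. It is equivariant and has values in $N_\C$, so it equals $e^{\ad u}$ for a small $u\in B_{12}$. Hence $f_1^{-1}f_2=g_1g_2$ with
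\[
g_1=e^{\ad a},\qquad g_2=e^{\ad b}\,e^{t_1\ad\nu_1}\cdots e^{t_m\ad\nu_m}.
\]
Since $\nu_j$ is nilpotent, $e^{\pm t_j\ad\nu_j}$ is a polynomial in $\ad\nu_j$. So $g_2^{-1}$ is moderate. The isomorphisms $f_1g_1$ over $X_1$ and $f_2g_2^{-1}$ over $X_2\setminus S$ agree on $X_{12}$. Together they give a moderate holomorphic isomorphism over $X$.
\end{proof}

\subsection{The classification}

\begin{definition}
A cocycle $\xi\in Z^1(\Pi,\fz)$ is {\sl Eisenstein} if (\ref{prim}) has a holomorphic solution $F:\tilde X\to\fz\oplus i\fz$ whose $i\fz$-component is $O(\im w)$ at every puncture. The Eisenstein cocycles include the coboundaries, and their classes form a subspace $H^1_\Eis(\Pi,\fz)$.
\end{definition}

The action of $\Pi$ on $\fz$ preserves a metric and the lattice of the torus $Z$, so it has finite image. Let $X_\fz\to X$ be the finite covering given by the kernel of the action of $\pi_1X$ on $\fz$, and let $\bar X_\fz$ be its smooth compactification.

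\begin{lemma}\label{eis}
We have $H^1(\Pi,\fz)=H^1_\cusp(\Pi,\fz)\oplus H^1_\Eis(\Pi,\fz)$ and $H^1_\cusp(\Pi,\fz)=H^1(\bar X_\fz,\fz)^\Pi$. The Eisenstein classes are the classes of the invariant $\fz_\C$-valued holomorphic differentials on $X_\fz$ with at most simple poles at the punctures and with periods in $\fz$.
\end{lemma}

\begin{proof}
Let $W$ be the space of holomorphic differentials on $X_\fz$ with at most simple poles at the punctures and real periods. It is classical that for prescribed real periods around the punctures, with sum zero, there is exactly one such differential. Hence $H^1(X_\fz,\R)=H^1(\bar X_\fz,\R)\oplus W$, and both summands are $\Pi$-invariant. Tensoring with $\fz$ and taking invariants decomposes $H^1(\Pi,\fz)$. The first summand consists of the classes that vanish around all punctures, so it is $H^1_\cusp(\Pi,\fz)$.

A primitive $F$ of an invariant element of $W\otimes\fz$ satisfies (\ref{prim}) for a cocycle with values in $\fz_\C$. The $i\fz$-component of this cocycle vanishes on $\pi_1X_\fz$. So it is a coboundary, and we remove it by adding a constant to $F$. The $i\fz$-component of $F$ is then single valued on $X_\fz$ and grows at most logarithmically. Conversely, if this harmonic function grows at most logarithmically, then $dF$ has at most simple poles. Thus the second summand is $H^1_\Eis(\Pi,\fz)$.
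\end{proof}

\begin{lemma}\label{rigid}
Let $\varrho,\varrho'\in\cR$, let $\fd$ be the definite ideal of $\varrho$, and let $f:E_{\varrho'}\to E_\varrho$ be an algebraic isomorphism. Suppose that $\varrho'(\Pi)$ and all $f(x)$ preserve $\fd_\C$. Then $g:=f|_{\fd_\C}$ is constant.
\end{lemma}

\begin{proof}
We first show that $g$ is bounded at each puncture $s$. On $\HH$ we have $g(w+2\pi)=\varrho(\tau_s)g(w)\varrho'(\tau_s)^{-1}$, and the right side is a unitary operator on $\End\fd_\C$ applied to $g(w)$. Since $g$ is moderate, $g(w)=\sum_{\lambda\ge\lambda_0}g_\lambda e^{i\lambda w}$ with real exponents in finitely many classes modulo $\Z$ and
\[
Q:=g_{\lambda_0}=\lim_{y\to\infty}e^{\lambda_0y}g(iy)\ne0 .
\]
Suppose that $\lambda_0<0$. For $u,v\in\fd_\C$ we then have $[Qu,Qv]=\lim e^{2\lambda_0y}g(iy)[u,v]=0$. Also $\ad Qu$ is nilpotent, because $\ad(g(iy)u)$ has the same eigenvalues as $\ad u$. From $\gamma(iy)=iy+\ell(\gamma)$ we get $\varrho(\gamma)Q\varrho'(\gamma)^{-1}=e^{i\lambda_0\ell(\gamma)}Q$ for $\gamma\in\Pi_s$. So $\fm:=Q(\fd_\C)$ is a nonzero abelian subalgebra of nilpotent elements, invariant under $\varrho(\Pi_s)$.

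Let $e_j$ be an orthonormal basis of $\fm$. The element $\sum[e_j,\omega e_j]$ lies in $i\fd$ and does not depend on the basis. Thus it is fixed by $\Pi_s$, and it vanishes because $\fd$ is definite. For the operators $A_j=\ad e_j$ on $\fd_\C$ this means $\sum[A_j,A_j^*]=0$, that is $\sum|A_j^*v|^2=\sum|A_jv|^2$ for all $v$. Hence the $A_j^*$ vanish on $U=\bigcap\ker A_j$, and $U^\perp$ is invariant under the $A_j$. Commuting nilpotent operators on a nonzero space have a common null vector, so $U^\perp=0$. This gives $\fm=0$, a contradiction.

The square of the Hilbert-Schmidt norm of $g$ is therefore a bounded subharmonic function on $X$. It extends to $\bar X$ and is constant. Its Laplacian is $4\|g'\|^2$ in a local coordinate, so $g$ is constant.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be any smooth affine curve and $\Gamma$ any finite group acting on $X$ by holomorphic and antiholomorphic automorphisms.
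\begin{enumerate}
\item[(i)] Every algebraic $\Gamma$-bundle is isomorphic to $E_\varrho$ for some $\varrho\in\cR$.
\item[(ii)] For $\varrho,\varrho'\in\cR$, the bundles $E_\varrho$ and $E_{\varrho'}$ are algebraically isomorphic if and only if
\[
k\varrho'k^{-1}=e^{\ad\xi}\,n\,\varrho
\]
for some $k\in K$, some Eisenstein cocycle $\xi\in Z^1(\Pi,\fz)$ and some $n\in Z^1(\Pi,N)_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{exist}. Suppose that the condition in (ii) holds. By Proposition~\ref{deform}, $E_\varrho\cong E_{n\varrho}$. Let $F$ be as in the definition of an Eisenstein cocycle. Then $e^{\ad F}$ is a holomorphic isomorphism from $E_{n\varrho}$ to $E_{e^{\ad\xi}n\varrho}$. It is moderate, since the $\fz$-component of $F$ contributes a unitary factor. So $E_\varrho\cong E_{\varrho'}$.

Conversely, let $f:E_\varrho\to E_{\varrho'}$ be algebraic, and decompose it as in Lemma~\ref{polar}. The three factors give a continuous lift of $f$ through the holomorphic covering $\fz_\C\times N_\C\times D_\C\to C_\C$. Hence $F=\phi+h_\fz$ is holomorphic, and it satisfies (\ref{prim}). Put $h=h_\fz+h_\fn+h_\fd$. The operator $\ad h$ is Hermitian with spectrum symmetric about $0$, so $\|f\|=e^{\|\ad h\|}$. As $f$ is moderate, $h$ and $h_\fz$ are $O(\im w)$. Thus $\xi$ is Eisenstein.

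By Lemma~\ref{rigid}, applied to $f^{-1}$, the restriction of $k_De^{\ad h_\fd}$ to $\fd_\C$ is constant. So is its unitary part. Since $D$ acts on $\fd_\C$ with finite kernel and $k_D(x_0)=1$, we get $k_D=1$, and hence $\delta=1$.
\end{proof}

\subsection{Comparison with the smooth case}

For $\varrho\in\cR$ let $\mathcal A(\varrho)$ be the set of isomorphism classes of algebraic $\Gamma$-bundles that are smoothly isomorphic to $E_\varrho$.

\begin{theorem}\label{compare}
The map
\[
H^1_\cusp(\Pi,\fz)\times H^1(\Pi,D)_0\to\mathcal A(\varrho),\qquad([\xi],[\delta])\mapsto E_{e^{\ad\xi}\delta\varrho}
\]
is onto and has countable fibres. The set $\mathcal A(\varrho)$ is a single point if $H^1_\cusp(\Pi,\fz\oplus\fd)=0$, and has the cardinality of the continuum otherwise.
\end{theorem}

\begin{proof}
A change of representatives only conjugates $e^{\ad\xi}\delta\varrho$, so the map is well defined by Theorem~\ref{smooth}. By Lemma~\ref{constant} all these homomorphisms have the same $\fz,\fn,\fd$, and they act on $\fz$ and $N$ as $\varrho$ does. Surjectivity now follows from Lemmas~\ref{polar} and~\ref{eis} and Theorem~\ref{main}.

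Let $\varrho_j=e^{\ad\xi_j}\delta_j\varrho$, $j=0,1,2$, represent points of one fibre. For $j=1,2$ we have $k_j\varrho_jk_j^{-1}=e^{\ad\eta_j}n_j\varrho_0$ as in Theorem~\ref{main}. By Lemma~\ref{constant}, $k_j$ centralizes $\varrho(\Gamma_0)$ and preserves $\fz,\fn,\fd$. It commutes with $\Pi$ on $\fz$, so it preserves Eisenstein cocycles. The centralizer of $\varrho(\Gamma_0)$ has finitely many components. So it suffices to fix $\varrho_0,\varrho_1,k_1$ and to count the points for which $k_1^{-1}k_2\in C=ZND$. For these, after changing the representatives $\xi_2$ and $\delta_2$, we obtain
\[
e^{\ad(\xi_2-\xi_1-\eta)}\cdot n\cdot\delta_2\delta_1^{-1}=1
\]
with $\eta$ Eisenstein and $n$ taking values in $N$. The kernel of $\fz\times N\times D\to C$ is countable, and cocycles are determined by their values on finitely many generators. This leaves countably many possibilities for $\delta_2$ and for $\xi_2-\xi_1-\eta$. By Lemma~\ref{eis} the latter determines $[\xi_2]$.

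The space $H^1(\Pi,D)_0$ is compact, connected and metrizable. It remains to show that it is a point exactly when $H^1(\Pi,\fd)=0$. If $H^1(\Pi,\fd)=0$, the compact orbit of $1$ is open by Lemma~\ref{weil}, so it is the whole component. Otherwise let $\xi\in Z^1(\Pi,\fd)$ not be a coboundary. Let $F:\tilde X\to\fd$ be a smooth solution of (\ref{prim}), for instance the $\fd$-component of a holomorphic one. By Lemma~\ref{tree} the connections $d+t\ad dF$ give a smooth path in $Z^1(\Pi,D)$. Its derivative at $t=0$ is $\gamma\mapsto F(\gamma x_0)-F(x_0)$, which is cohomologous to $\xi$. So the path is not tangent to the orbit of $1$, and it leaves this orbit.
\end{proof}

\begin{corollary}\label{km}
If $X=\C$ or $X=\C^*$, then for every finite group $\Gamma$ the algebraic and the smooth $\Gamma$-bundles are both classified by $\J$.
\end{corollary}

\begin{proof}
The image of $\Pi_s$ has finite index in $\Pi$, so all groups $H^1_\cusp$ vanish.
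\end{proof}

\begin{remark}\label{trivial}
For $\Gamma=1$ we have $\fz=\fd=0$. Hence smoothly isomorphic algebraic $\g$-bundles are algebraically isomorphic, as is known (cf.\ \cite{Har}). For general $\Gamma$, all elements of $\mathcal A(\varrho)$ can therefore be realized by actions on one and the same current algebra.
\end{remark}

\section{Automorphisms of finite order}

Let $\Gamma=\langle\varphi\rangle$ be cyclic of order $q$ and act holomorphically. Put $q'=[\Gamma:\Gamma_0]$. Let $e_1,\dots,e_m$ be the ramification indices over the branch points of $X\to X/\Gamma$, and let $r$ be the first Betti number of $X/\Gamma$. The fundamental group $\Pi/\Gamma_0$ of this noncompact orbifold is the free product of the groups $\Z_{e_j}$ and $r$ copies of $\Z$. The subgroup $\Gamma_0$ is central, and the stabilizers of points of $\tilde X$ embed in $\Gamma$. Hence
\[
\Pi=\big\langle\gamma_0,\gamma_1,\dots,\gamma_m,\alpha_1,\dots,\alpha_r\ \big|\ \gamma_0^{q/q'}=1,\ \gamma_j^{e_j}=\gamma_0,\ \alpha_k\gamma_0=\gamma_0\alpha_k\big\rangle ,
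\]
where $\gamma_0$ and $\gamma_j$ lie over $\varphi^{q'}$ and $\varphi^{q'/e_j}$. In a compact Lie group, the components of the set of elements of order dividing a given number are conjugacy classes under the identity component. Since $\fd=0$, Theorems~\ref{smooth} and~\ref{compare} give the following.

\begin{corollary}\label{cyclic}
The set $\J$ consists of the tuples
\[
(\varrho_0;\ [\varphi_1],\dots,[\varphi_m];\ [\beta_1],\dots,[\beta_r])
\]
up to simultaneous conjugation in $K$. Here $\varrho_0\in K$ satisfies $\varrho_0^{q/q'}=1$, $[\varphi_j]$ is a $(K^{\varrho_0})_0$-conjugacy class of $e_j$-th roots of $\varrho_0$, and $[\beta_k]\in\pi_0(K^{\varrho_0})$. The algebraic classes with a given invariant form a quotient with countable fibres of the vector space $H^1(\bar X_\fz,\fz)^\Pi$, where $\fz$ is the center of $\fu^{\varrho_0}$. \qed
\end{corollary}

\begin{remark}
Let $X=\C^*$. If $\varphi$ acts by a rotation, then $m=0$ and $r=1$. Together with the angle of rotation we obtain the invariants $(p,\varrho,[\beta])$ of automorphisms of the first kind in \cite{HG}. If $\varphi$ acts by $z\mapsto1/z$, then $m=2$, $e_1=e_2=2$ and $r=0$. We obtain the invariants $[\varphi_+,\varphi_-]$ of the second kind, whose two entries are interchanged by $z\mapsto-z$. So Corollary~\ref{km} contains \cite[Theorem 8.21]{HG} for complex $\g$. Automorphisms of a real form, compact or not, are covered by adding its conjugation to $\Gamma$.
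\end{remark}

\begin{theorem}\label{rangeaut}
The following conditions on $X$ and $\g$ are equivalent.
\begin{enumerate}
\item[(i)] For every finite cyclic $\Gamma$ acting holomorphically, smoothly isomorphic algebraic $\Gamma$-bundles are algebraically isomorphic.
\item[(ii)] Every current algebra over $X$ with fibre $\g$ has finitely many conjugacy classes of automorphisms of each finite order.
\item[(iii)] $\bar X$ has genus $0$, and either $|S|\le2$, or $|S|=3$ and $\Aut\g=\Int\g$, or $\g$ is of type $G_2$, $F_4$ or $E_8$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (i). For $|S|\le2$ this is Corollary~\ref{km}. In the other cases $K$ is connected and $|\pi_1K|\le2$, with $\pi_1K=1$ for $G_2,F_4,E_8$. The group $\varrho(\Pi)$ lies in $K^{\varrho_0}$, whose identity component acts trivially on $\fz$. By (A3) the degree of $X_\fz\to X$ is at most $|\pi_1K|$. A double cover of the sphere with at most three branch points has genus $0$. So $\bar X_\fz$ has genus $0$ in each case, and Corollary~\ref{cyclic} applies.

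(i) $\Rightarrow$ (ii). The group $\Aut X$ has finitely many conjugacy classes of elements of each finite order, and the sets $\J$ are finite.

(ii) $\Rightarrow$ (iii). Suppose that (iii) fails. Then $\Aut X$ is finite. By Theorem~\ref{compare} and Remark~\ref{trivial} it suffices to find a cyclic $\Gamma$ and a $\varrho$ with $H^1_\cusp(\Pi,\fz)\ne0$. Let $\Gamma=\Gamma_0$ be generated by the element $\varrho_0$ of (A4). Then $\Pi=\Gamma\times\pi_1X$ and $\fz=\ft$. If $\bar X$ has positive genus, let $\varrho$ be trivial on $\pi_1X$. This gives $H^1_\cusp(\Pi,\fz)=H^1(\bar X,\ft)\ne0$.

Now let the genus be $0$. By (A4) there is a $\beta\in K^{\varrho_0}$ with an eigenvalue $\zeta\ne1$ on $\ft_\C$, and with $\zeta^2\ne1$ if $|S|=3$. Send the standard loops around the punctures to
\[
\beta,\beta,\beta^{-2}\ \text{ if }|S|=3,\qquad\beta,\beta,\beta^{-1},\beta^{-1},1,\dots,1\ \text{ if }|S|\ge4 .
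\]
An eigenvector for $\zeta$ spans a summand of $\ft_\C$ of rank one, with nontrivial monodromy at $b\ge3$ punctures. Its first cohomology has dimension $|S|-2$, while its first cohomology groups at the punctures have total dimension $|S|-b$. So its cuspidal cohomology has dimension at least $b-2>0$.
\end{proof}

For $\g=\mathfrak{sl}(3,\C)$ the element $\varrho_0$ has order $3$ and $\beta$ can be taken inner, so that the underlying $\g$-bundle is trivial. Thus $\mathfrak{sl}(3,\C)\otimes\C[z,z^{-1},(z-1)^{-1}]$ already has a continuum of conjugacy classes of automorphisms of order $3$.

\section{Real forms}

Real forms are the fixed algebras of conjugate linear involutions, and they are isomorphic exactly when the involutions are quasiconjugate. So let $\Gamma=\{1,\theta\}$, where $\theta$ is an antiholomorphic involution of $X$. Suppose that its fixed set in $X$ consists of $a$ circles and $b$ open arcs. The quotient $X/\theta$ is a noncompact surface with this boundary and with Euler characteristic $(\chi(X)+b)/2$. Its fundamental group is free and has a basis containing the $a$ circles. One obtains $\Pi$ by adjoining a reflection for each boundary component, where the reflection of a circle commutes with that circle. Hence
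\begin{equation}\label{realpi}
\Pi\cong(\Z_2\times\Z)^{*a}*\Z_2^{*b}*\Z^{*r},\qquad r=1-a-\tfrac12(\chi(X)+b).
\end{equation}
It follows that
\[
\J=\big(\pi_0\Hom(\Z_2\times\Z,K)^a\times\pi_0\Hom(\Z_2,K)^b\times\pi_0(K)^r\big)\big/\pi_0(K).
\]
The factors are described by the involutions of $\fu$ and the components of their centralizers, which are tabulated in \cite[Chapter 6]{HG}. For example, $|\J|=3^a2^b$ for type $A_1$ and $|\J|=3^{a+b}$ for type $E_8$.

Here $\fc=\fu$ and $\fz=0$. We call $\varrho$ {\sl definite} if $\fd=\fu$; otherwise $\fn=\fu$. If $\theta s=s$, then $\Pi_s$ is generated by two reflections. Let $\fu=\fk_\pm\oplus\fp_\pm$ be the eigenspace decompositions of their images in $K$, so that $\fk_\pm\oplus i\fp_\pm$ are the real fibres on the two sides of $s$. Then $(i\fu)^{\Pi_s}=i(\fp_+\cap\fp_-)$. Lemma~\ref{constant} and Theorems~\ref{main} and~\ref{compare} now give the classification.

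\begin{corollary}\label{real}
A homomorphism $\varrho$ is definite if and only if $\theta$ fixes every puncture and $\fk_++\fk_-=\fu$ at each of them. This depends only on the class of $\varrho$ in $\J$. If $\varrho$ is not definite, then $E_{\varrho'}$ is algebraically isomorphic to $E_\varrho$ exactly when $\varrho'$ has the same class in $\J$. If $\varrho$ is definite, this happens exactly when $\varrho'$ is conjugate to $\varrho$ under $K$. \qed
\end{corollary}

Let $K_\pm$ be the connected subgroups belonging to $\fk_\pm$. The condition $\fk_++\fk_-=\fu$ says that the Hermann action of $K_+\times K_-$ on $\Int\fu$ has an open orbit through $1$, that is, that it is transitive. So the condition is unchanged if the two involutions are conjugated independently by inner automorphisms.

\begin{lemma}\label{inner}
If two involutions $\varrho_\pm\ne\id$ lie in the same component of $K$, then $\fp_+\cap\fp_-\ne0$.
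\end{lemma}

\begin{proof}
By (A2) and the preceding remark we may assume $\varrho_\pm=\sigma e^{\ad x_\pm}$, with $\sigma$ a diagram automorphism and $x_\pm\in\ft^\sigma$. If $\sigma\ne\id$, its $(-1)$-eigenspace in $\ft$ is nonzero and lies in $\fp_+\cap\fp_-$. If $\sigma=\id$, the involutions commute. Then $\fp_+\cap\fp_-=0$ would imply $\fp_\pm\subset\fk_\mp$ and $[\fp_+,\fp_-]\subset\fp_+\cap\fp_-=0$. So $\fp_+$ would centralize $\fp_-+[\fp_-,\fp_-]=\fu$, which is impossible.
\end{proof}

\begin{theorem}\label{rangereal}
The algebraic and the smooth classification of $\Gamma$-bundles over $(X,\theta)$ agree if and only if one of the following holds:
\begin{enumerate}
\item[(i)] some puncture is not fixed by $\theta$;
\item[(ii)] $\bar X$ has genus $0$ and $|S|\le2$;
\item[(iii)] $\bar X$ has genus $0$, $|S|=3$, and $\g$ is not of type $D_4$.
\end{enumerate}
In all other cases some current algebra over $X$ with fibre $\g$ has a continuum of pairwise nonisomorphic real forms.
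\end{theorem}

\begin{proof}
The classifications agree in case (i) by Corollary~\ref{real} and in case (ii) by Corollary~\ref{km}. Assume that neither holds. Then $\Aut X$ is finite, $b=|S|$, and $a+r$ is the genus of $\bar X$ by (\ref{realpi}). By Theorem~\ref{compare} and Remark~\ref{trivial} we have to decide whether there is a definite $\varrho$ with $H^1(\Pi,\fu)\ne0$.

If the genus is positive, the trivial homomorphism $\Pi\to K$ is definite and has $H^1(\Pi,\fu)=\fu^{a+r}\ne0$.

Let the genus be $0$. Then $\Pi=\Z_2^{*b}$ is generated by the reflections in the sides of an ideal polygon, and the groups $\Pi_s$ are generated by consecutive ones. Let $\fp_1,\dots,\fp_b\subset\fu$ be the $(-1)$-eigenspaces of their images. Then $\varrho$ is definite if and only if $\fp_j\cap\fp_{j+1}=0$ for all $j$ modulo $b$. Further $Z^1(\Pi,\fu)=\bigoplus\fp_j$, and the coboundaries have dimension $\dim\sum\fp_j$. So $H^1(\Pi,\fu)=0$ if and only if the sum $\sum\fp_j$ is direct.

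For $b\ge4$ take $\fp_1=\fp_3\ne0$ and all other $\fp_j=0$. This is definite, and the sum is not direct.

Let $b=3$ and let $\varrho$ be definite. If some $\fp_j$ vanishes, the sum is direct. Otherwise the three involutions lie in three different components of $K$ by Lemma~\ref{inner}, and $\g$ is of type $D_4$. For this type take the three transpositions in the group $S_3$ of diagram automorphisms. Each has fixed algebra $\mathfrak{so}(7)$, so $\dim\fp_j=7$. The fixed algebra $\g_2$ of an element of order $3$ is fixed by all of $S_3$. Therefore $\fp_i\cap\fp_j\subset\g_2\cap\fp_i=0$ for $i\ne j$, and $\varrho$ is definite. But $\sum\fp_j\subset\g_2^\perp$ has dimension at most $14<21$.
\end{proof}

\appendix
\begin{center}\bf\LARGE Appendix\end{center}

\section{Automorphisms of $\g$ and deformations of cocycles}

We use the following classical facts, in which $\ft$ is a maximal abelian subalgebra of $\fu$.

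\begin{enumerate}
\item[(A1)] The map $K\times i\fu\to\Aut\g$, $(k,h)\mapsto ke^{\ad h}$, is a diffeomorphism. Every compact subgroup of $\Aut\g^\R$ is conjugate under $\Int\g$ to one preserving $\fu$ (Cartan; see \cite[Appendix B]{HG}).

\item[(A2)] Every automorphism of a compact semisimple Lie algebra is conjugate, by an inner automorphism, to some $\sigma e^{\ad x}$. Here $\sigma$ is the diagram automorphism in its component and $x$ is a $\sigma$-fixed element of the chosen maximal abelian subalgebra \cite{Sie}. In particular it has a nonzero fixed vector if the algebra is nonzero.

\item[(A3)] Centralizers of elements in compact simply connected groups are connected \cite[IX, \S5]{Bou}. Hence $|\pi_0(K^{\varrho_0})|\le|\pi_1K|$ for all $\varrho_0\in K$ if $K$ is connected.

\item[(A4)] Let $x$ be the barycenter of an alcove in $\ft$. Then $\varrho_0=e^{\ad x}$ has finite order and fixed algebra $\ft$. Every symmetry of the extended Dynkin diagram acts on the alcove as $y\mapsto By+\lambda$, where $B$ is an automorphism of the root system and $e^{\ad\lambda}=\id$ \cite[VI, \S\S2 and 4]{Bou}. It fixes $x$. So $B$ has the same order as the symmetry, and every $\beta\in K$ extending $B$ commutes with $\varrho_0$. Nontrivial symmetries exist except in types $G_2,F_4,E_8$. Symmetries of order $\ge3$ exist in types $A_n$ $(n\ge2)$, $D_n$ and $E_6$, the types with outer automorphisms.

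\item[(A5)] Let $\fv\subset\g$ be the Lie algebra of a unipotent subgroup. Replace it repeatedly by the Lie algebra of the unipotent radical of its normalizer. The process ends with the nilradical $\fq\supset\fv$ of a parabolic subalgebra \cite{BT}. Put $\cF^1=\fq$, $\cF^{k+1}=[\fq,\cF^k]$ and $\cF^{1-k}=(\cF^k)^\perp$ for $k\ge1$. This is the filtration belonging to the standard grading of the parabolic subalgebra. So it satisfies (\ref{filt}), and $[\fv,\cF^k]\subset\cF^{k+1}$ for all $k$. The construction commutes with linear and conjugate linear isomorphisms.
\end{enumerate}

The next lemma is due to Weil \cite{Wei}.

\begin{lemma}\label{weil}
Let a finitely presented group $\Lambda$ act by automorphisms on a Lie group $A$ with Lie algebra $\fa$. Let $v\mapsto c_v\in Z^1(\Lambda,A)$ be a smooth family, defined near $0$ in a finite dimensional vector space, with $c_0=1$. If its derivative at $0$ is onto $Z^1(\Lambda,\fa)$, then it maps neighborhoods of $0$ onto neighborhoods of $1$.
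\end{lemma}

\begin{proof}
A presentation exhibits $Z^1(\Lambda,A)$ as $\psi^{-1}(1)$ for a smooth map $\psi:A^m\to A^l$ with $\ker d\psi_1=Z^1(\Lambda,\fa)$. In a chart, compose $\psi$ with a projection onto the image of $d\psi_1$. This shows that near $1$ the cocycles lie in a submanifold with tangent space $Z^1(\Lambda,\fa)$. The family is a submersion into this submanifold at $0$.
\end{proof}

\section{Vector bundles on compact Riemann surfaces}

All bundles here are holomorphic vector bundles on a compact connected Riemann surface.

\begin{enumerate}
\item[(B1)] Every bundle has a unique filtration with semistable quotients of strictly decreasing slopes. Tensor products of semistable bundles are semistable, and so are their pull backs to finite branched coverings \cite[1.3, 3.1, 3.2]{HL}.

\item[(B2)] A bundle of degree $0$ is polystable if and only if it has a flat Hermitian metric (\cite{NS}, \cite{Don}). By the maximum principle, holomorphic homomorphisms between such bundles are parallel. In particular the flat unitary connection is unique.

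\item[(B3)] Let $W$ be semistable of degree $0$. A {\sl tensor subbundle} is a subbundle of degree $0$ in a finite direct sum of bundles $W^{\otimes m}\otimes(W^*)^{\otimes l}$. Let $M_y\subset GL(W_y)$ be the algebraic group that preserves the fibres at $y$ of all tensor subbundles. Then:
\begin{enumerate}
\item[(a)] taking the fibre at $y$ is an isomorphism from the lattice of degree $0$ subbundles of $W$ to the lattice of $M_y$-invariant subspaces of $W_y$;
\item[(b)] for any $y,y'$ there is a linear isomorphism $W_y\to W_{y'}$ that respects the fibres of all tensor subbundles.
\end{enumerate}
Indeed, by (B1) the semistable bundles of degree $0$ form a neutral Tannakian category, with a fibre functor at each point. By Chevalley's theorem, $M_y$ is the group of the subcategory generated by $W$. So (a) and (b) follow from \cite[Theorems 2.11 and 3.2]{DM}.
\end{enumerate}

\end{document}
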